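\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\ren}{\mathbb{R}^n}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Heat asymptotics in Hyperbolic Space\\ by the maximum principle}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of V\'azquez says that radial integrable solutions of the heat equation in $\Hn$, $n\ge2$, approach a multiple of the fundamental solution in $L^1$. We give a one-page proof that needs no formula or estimate for the heat kernel. The point is that, because $\coth r$ decreases, radial solutions obey Bernstein's Euclidean gradient bound. By duality this gives an explicit error estimate, with the optimal rate $t^{-1/2}$ for data of finite first moment. The sup norm part of the theorem follows from an explicit supersolution. We also recover the one-dimensional Gaussian limit and the failure of convergence for nonradial data.
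\end{abstract}

\noindent{\it Mathematics Subject Classification}: 35K05, 35K08, 35B40, 35B50, 58J35.

\noindent{\it Keywords and phrases}: Heat equation, hyperbolic space, large-time behaviour, gradient estimate, maximum principle.

\section{Introduction}

This paper concerns the equation $\partial_tu=\Delta u$ in the hyperbolic space $\Hn$ for large times. The model is the following Euclidean fact, for which see \cite{VazGN}.

\begin{theorem}\label{thm.euc}
Let $u$ be the heat flow in $\ren$ of a function $u_0\in L^1(\ren)$ with integral $M$, and let $G_t$ be the Gaussian kernel. Then $\|u(\cdot,t)-MG_t\|_{L^1(\ren)}\to0$ as $t\to\infty$.
\end{theorem}

One explanation is that bounded solutions in $\ren$ flatten out: their gradients are $O(t^{-1/2})$. Theorem \ref{thm.euc} follows from this by duality. In $\Hn$ bounded solutions need not flatten, since there are nonconstant bounded harmonic functions. Nevertheless, V\'azquez \cite[Theorem 1.3]{Vaz} found that the conclusion survives under radial symmetry. Fix a pole $o\in\Hn$, write $r=d(x,o)$, and let $P_t$ be the fundamental solution with source at $o$.

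\begin{theorem}[V\'azquez]\label{thm.main}
Let $n\ge2$ and $\lambda_1=(n-1)^2/4$. Let $u$ be the heat flow of a radial function $u_0\in L^1(\Hn)$, and put $M=\int u_0\,d\mu$. Then, as $t\to\infty$,
\begin{align}
\|u(\cdot,t)-MP_t\|_{L^1(\Hn)}&\to0,\label{main.1}\\
\|u(\cdot,t)-MP_t\|_{L^\infty(\Hn)}&=O(t^{-3/2}e^{-\lambda_1t}).\label{main.inf}
\end{align}
\end{theorem}

The proofs of \eqref{main.1} that we know all begin by finding where the mass goes, which is the region $r=(n-1)t+O(t^{1/2})$, and then analyse the solution there. The argument of \cite{Vaz} uses the two-sided kernel bounds of Davies and Mandouvalos \cite{DM}, a rescaled one-dimensional limit, intersection comparison and approximation. Anker, Papageorgiou and Zhang \cite{APZ} treat all symmetric spaces of noncompact type. They combine concentration of the kernel with either spherical Fourier analysis or fine kernel asymptotics, and they get the rate $t^{-1/2+\ve}$ for compactly supported data; see \cite{NRS,Pap} for $L^p$ versions. Ca\~nizo, G\'arriz and Mar\'{\i}n \cite{CGM} work in a moving frame with relative entropy and logarithmic Sobolev inequalities. They get the $L^1$ rate $t^{-1/2}$ for nonnegative data of finite entropy.

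Our observation is that the mass need not be located at all. Bounded \emph{radial} solutions in $\Hn$ do flatten at the Euclidean rate, and radial test functions suffice to compute the norm of a radial function. In Section \ref{sec.L1} we turn these two remarks into the following estimate.

\begin{theorem}\label{thm.rate}
Under the assumptions of Theorem \ref{thm.main}, for every $t>0$,
\begin{equation}\label{rate}
\|u(\cdot,t)-MP_t\|_{L^1(\Hn)}\le\int_{\Hn}\min\Big\{2,\frac{r}{\sqrt{2t}}\Big\}\,|u_0|\,d\mu .
\end{equation}
\end{theorem}

Dominated convergence then gives \eqref{main.1}. The other assertion, \eqref{main.inf}, is immediate from the known bound $\|P_t\|_\infty\le Ct^{-3/2}e^{-\lambda_1t}$, $t\ge1$, which is quoted without proof in \cite{Vaz}. So that nothing rests on \cite{DM}, we prove this bound in Section \ref{sec.sup} with one barrier that serves in all dimensions. The proof of Theorem \ref{thm.main} ends there.

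Two short complements follow. Section \ref{sec.1D} deduces from \eqref{rate} the one-dimensional Gaussian limit of \cite{Vaz}, reversing the order of that paper. Section \ref{sec.neg} shows in all dimensions that symmetry cannot be dropped.

\medskip

\noindent{\sc Comments.} The tools are classical. The auxiliary function of Section \ref{sec.L1} is Bernstein's. The resulting bound is a form of the reverse Poincar\'e inequality under nonnegative Bakry--\'Emery curvature \cite[Section 4.7]{BGL}, here for the half-line with the log-concave weight $(\sinh r)^{n-1}$. Its probabilistic counterpart is coupling by reflection \cite{Ken,Cra,KS}. Grigor'yan, Papageorgiou and Zhang \cite{GPZ} used gradient and H\"older bounds for the kernel to extend Theorem \ref{thm.euc} to manifolds of nonnegative Ricci curvature. What we add is that this mechanism also proves the hyperbolic theorem, although $\Hn$ is negatively curved. We have not seen this proof, or the barrier of Section \ref{sec.sup}, in the literature.

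\section{Preliminaries}\label{sec.prelim}

\noindent{\bf Radial functions.} Put $m=n-1$, so that $\lambda_1=m^2/4$. On radial functions the volume element and the Laplacian are
\begin{equation}\label{lap}
d\mu=J(r)\,dr,\qquad \Delta v=J^{-1}(Jv_r)_r=v_{rr}+a(r)v_r,
\end{equation}
where $J=|\mathbb S^{n-1}|(\sinh r)^m$ and $a=J'/J=m\coth r$. Note that
\begin{equation}\label{a}
a\ge m,\qquad a'\le0 .
\end{equation}
As a smooth substitute for the distance we use $s=3+\log\cosh r$. With $q=(\cosh r)^{-2}$ we have $s_r=\tanh r$ and $s_{rr}=q$, so
\begin{equation}\label{s}
|\nabla s|^2=1-q,\qquad \Delta s=m+q\le n .
\end{equation}

\medskip

\noindent{\bf The heat semigroup.} Let $p_t(x,y)$ be the heat kernel and let $S_tf(x)=\int p_t(x,y)f(y)\,d\mu(y)$. Thus $P_t=p_t(\cdot,o)$, and the heat flow of $u_0$ is $u(\cdot,t)=S_tu_0$, as in \cite{Vaz}. We use only the following facts, which hold on every complete Riemannian manifold \cite[Chapters 7--9]{Gri}.

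\begin{itemize}
\item[(a)] The kernel is smooth, nonnegative, symmetric and invariant under isometries. It satisfies the semigroup identity and $\int p_t(x,y)\,d\mu(y)\le1$.
\item[(b)] If $\varphi$ is bounded and continuous, then $S_t\varphi$ is a smooth solution for $t>0$, continuous up to $t=0$ with initial value $\varphi$. If $\varphi\in C_c^\infty$, then $\Delta S_t\varphi=S_t\Delta\varphi$.
\end{itemize}
By (a), $S_t$ preserves radial symmetry and is a contraction in $L^1$ and in $L^\infty$.

\medskip

\noindent{\bf Maximum principle.} We recall the standard statement and its proof.

\begin{lemma}\label{lem.mp}
Let $w$ be continuous and bounded above on $\Hn\times[0,T]$, and smooth with $\partial_tw\le\Delta w$ for $t>0$. Then $w\le\sup w(\cdot,0)$.
\end{lemma}

\begin{proof}
The function $w_\ve=w-\ve\,(s+(n+1)t)$ tends to $-\infty$ as $r\to\infty$, uniformly in $t$, so it attains its maximum. By \eqref{s}, $(\partial_t-\Delta)w_\ve<0$, so the maximum is attained at $t=0$. Let $\ve\downarrow0$.
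\end{proof}

\section{Gradient bound and $L^1$ convergence for radial solutions}\label{sec.L1}

We first show that bounded radial solutions flatten.

\begin{proposition}\label{prop.grad}
Let $\varphi\in C_c^\infty(\Hn)$ be radial with $|\varphi|\le1$, and let $v(\cdot,t)=S_t\varphi$. Then $v^2+2t\,v_r^2\le1$ for all $t>0$.
\end{proposition}

\begin{proof}
Let $Q=v^2+2t|\nabla v|^2=v^2+2t\,v_r^2$. This function is smooth on $\Hn\times(0,\infty)$.

(i) $Q$ is a subsolution. For $r>0$ write $L=\partial_t-\partial_r^2-a\,\partial_r$. Differentiating $Lv=0$ in $r$ gives $Lv_r=a'v_r$. Since $L(w^2)=2wLw-2w_r^2$ for any smooth $w$,
$$
LQ=-2v_r^2+2v_r^2+4t\,(a'v_r^2-v_{rr}^2)\le0,
$$
because $a'\le0$. So $\partial_tQ\le\Delta Q$ away from the pole, and at the pole by continuity.

(ii) The gradient is bounded. Indeed $|\Delta v|=|S_t\Delta\varphi|\le K:=\|\Delta\varphi\|_\infty$ and $J\le J'/m$, so \eqref{lap} gives
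$$
|v_r(r,t)|\le\frac{K}{J(r)}\int_0^rJ\le\frac Km .
$$
Hence $Q$ is bounded on bounded time intervals, and it is continuous up to $t=0$ with $Q(\cdot,0)=\varphi^2\le1$. Lemma \ref{lem.mp} gives $Q\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.rate} and of \eqref{main.1}]
Take $\varphi$ and $v$ as above. By the symmetry of the kernel and Fubini's theorem,
\begin{equation}\label{dual}
\int\big(u(x,t)-MP_t(x)\big)\varphi(x)\,d\mu(x)=\int u_0(x)\big(v(x,t)-v(o,t)\big)\,d\mu(x).
\end{equation}
Proposition \ref{prop.grad} gives $|v(x,t)-v(o,t)|\le\min\{2,r/\sqrt{2t}\}$. Since $u(\cdot,t)-MP_t$ is radial, its sign is an almost everywhere limit of such functions $\varphi$. The supremum over $\varphi$ of the left side of \eqref{dual} is therefore $\|u(\cdot,t)-MP_t\|_1$, and \eqref{rate} follows. The integrand in \eqref{rate} is at most $2|u_0|$ and tends to zero pointwise as $t\to\infty$, which proves \eqref{main.1}.
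\end{proof}

\section{Sup norm decay. An explicit barrier}\label{sec.sup}

Far from the pole the radial heat equation is close to $\partial_tW=W_{ss}+mW_s$, the equation of the horospheric solutions in \cite{Vaz}. We take its dipole solution and evaluate it at $s=3+\log\cosh r$. Transplanting a model solution in this way is in the spirit of the comparison method of Cheeger and Yau \cite{CY}.

\begin{lemma}\label{lem.bar}
The function $W=s\,t^{-3/2}e^{-(s+mt)^2/4t}$ satisfies
$$
\partial_tW\ge\Delta W,\qquad 0<W\le t^{-3/2}e^{-\lambda_1t}\qquad\mbox{in }\Hn\times(0,\infty).
$$
\end{lemma}

\begin{proof}
Write $W=e^{-\lambda_1t-ms/2}\cdot s\,t^{-3/2}e^{-s^2/4t}$. The upper bound follows from $se^{-s/2}\le1$. As a function of $(s,t)$, the second factor is a multiple of the derivative of the one-dimensional Gaussian, so it solves the heat equation on the line. Hence $\partial_tW=W_{ss}+mW_s$. By \eqref{s}, $\Delta W=(1-q)W_{ss}+(m+q)W_s$, and so
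$$
\partial_tW-\Delta W=q\,(W_{ss}-W_s).
$$
Put $\beta=-W_s/W=\frac m2+\frac s{2t}-\frac1s$. Then
$$
\frac{W_{ss}-W_s}{W}=\beta^2-\beta_s+\beta
=\beta^2+\Big(\frac m2-\frac1s-\frac1{s^2}\Big)+\frac{s-1}{2t}.
$$
This is positive, since $s\ge3$ and $\frac13+\frac19<\frac12\le\frac m2$.
\end{proof}

\begin{proposition}\label{prop.sup}
There is $C=C(n)$ such that $p_t(x,y)\le Ct^{-3/2}e^{-\lambda_1t}$ for all $x,y\in\Hn$ and $t\ge1$.
\end{proposition}

\begin{proof}
(i) The semigroup identity, the Cauchy--Schwarz inequality and the homogeneity of $\Hn$ give $p_t(x,y)\le(p_t(x,x)\,p_t(y,y))^{1/2}=P_t(o)$. So it suffices to bound $A(t)=t^{3/2}e^{\lambda_1t}P_t(o)$ for $t\ge1$.

(ii) Using a cutoff, write $P_1=f+g$, where $f$ is continuous with compact support and $\|g\|_1\le e^{-\lambda_1}/6$. Choose $B>0$ with $f\le BW(\cdot,1)$. Lemmas \ref{lem.mp} and \ref{lem.bar} give $S_tf\le BW(\cdot,t+1)$, and (i) gives $S_tg\le\|g\|_1P_t(o)$. Since $P_{t+1}=S_tf+S_tg$, for $t\ge1$ we get
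$$
A(t+1)\le B+\frac16\Big(\frac{t+1}{t}\Big)^{3/2}A(t)\le B+\frac12A(t).
$$
By induction, $A(t)\le\max\{2B,\max_{[1,2]}A\}$ for all $t\ge1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm.main}]
For $t\ge1$, Proposition \ref{prop.sup} bounds both $|u(\cdot,t)|$ and $|M|P_t$ by $Ct^{-3/2}e^{-\lambda_1t}\|u_0\|_1$. This gives \eqref{main.inf}.
\end{proof}

\noindent{\bf Remark.} As noted in \cite{Vaz}, one cannot replace $O$ by $o$ in \eqref{main.inf}. For $n=3$ we have $P_t(o)=(4\pi t)^{-3/2}e^{-t}$, and $u=P_{t+1}$ is a counterexample.

\section{The 1D Gaussian limit as a consequence}\label{sec.1D}

Estimate \eqref{rate} was obtained without knowing where the mass goes, but it can be used to find out. Let $E(z,t)=(4\pi t)^{-1/2}e^{-z^2/4t}$. The following limit is due to \cite{Vaz}, without a rate; for rates by the entropy method see \cite{CGM}. In this section $C$ and $c$ denote positive constants depending only on $n$.

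\begin{theorem}\label{thm.1D}
For all $t>0$,
$$
\int_0^\infty\big|J(r)P_t(r)-E(r-mt,t)\big|\,dr\le Ct^{-1/2}.
$$
\end{theorem}

\begin{proof}
We build an approximate solution by prescribing its mass in each ball, that is, its mass function in the sense of \cite{Vaz}.

(i) The function $\Phi(r,t)=\int_{-\infty}^{r-mt}E(z,t)\,dz$ solves $\partial_t\Phi=\Phi_{rr}-m\Phi_r$. It extends smoothly to $\{r\ge1,\ t\ge0\}$, with $\Phi(r,0)=1$. On this set $\Phi$, $\Phi_r$ and $\Phi_{rr}$ are bounded, and they are $O(e^{-ct})$ where $r\le mt/2$. Therefore
\begin{equation}\label{Phi}
e^{-r}\big(\Phi+|\Phi_r|+|\Phi_{rr}|\big)\le Ce^{-ct}\qquad\mbox{for }r\ge1,\ t\ge0 .
\end{equation}

(ii) Fix a smooth function $\chi(r)$ equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. Put $F=\chi\Phi$ and $U=F_r/J$. The initial value $U_0=\chi'/J$ has mass one and compact support. By \eqref{lap}, the error $f=\partial_tU-\Delta U$ equals $R_r/J$, where
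$$
R=\partial_tF-F_{rr}+aF_r=\big((a-m)\chi-2\chi'\big)\Phi_r+(a\chi'-\chi'')\Phi .
$$
The two coefficients vanish for $r\le1$, and they are $O(e^{-2r})$ together with their first derivatives. So $R$ vanishes at $r=0$ and at infinity, and with \eqref{Phi} we get
$$
\int f(\cdot,t)\,d\mu=0,\qquad\int r\,|f(\cdot,t)|\,d\mu=\int_0^\infty r\,|R_r|\,dr\le Ce^{-ct}.
$$

(iii) The function $U$ is smooth on $\Hn\times[0,\infty)$. On bounded time intervals it decays, with its derivatives, faster than any exponential in $r$. Hence Duhamel's formula holds: $U(t)=S_tU_0+\int_0^tS_{t-\tau}f(\tau)\,d\tau$. Applying \eqref{rate} to $U_0$ and to each $f(\tau)$ gives
$$
\|U(t)-P_t\|_1\le Ct^{-1/2}+C\int_0^t(t-\tau)^{-1/2}e^{-c\tau}\,d\tau\le Ct^{-1/2}.
$$
Finally, $JU-E(r-mt,t)=(\chi-1)\Phi_r+\chi'\Phi$ vanishes for $r\ge2$. As $\Phi_r\ge0$, its norm in $L^1(0,\infty)$ is at most $C\Phi(2,t)\le Ce^{-ct}$.
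\end{proof}

\noindent{\bf Remark.} It follows that the rate $t^{-1/2}$ given by \eqref{rate} for data of finite first moment is optimal. Take $u_0=P_b$ with $b>0$. Its first moment is finite: Lemma \ref{lem.mp} gives $S_t(\min\{s,k\})\le s+nt$ for every $k$, so $\int sP_b\,d\mu\le3+nb$. Now use Theorem \ref{thm.1D} to compare the masses of $P_t$ and $P_{t+b}$ in the ball of radius $mt$. Since $\Phi(mt,t)-\Phi(mt,t+b)\sim mb\,(4\pi t)^{-1/2}$, we get
$$
\liminf_{t\to\infty}\,t^{1/2}\|P_{t+b}-P_t\|_1\ge\frac{mb}{\sqrt{4\pi}}-2C,
$$
which is positive for large $b$.

\section{Failure of convergence without symmetry}\label{sec.neg}

That \eqref{main.1} can fail for nonradial data was shown in \cite{Vaz} for $n=3$ and in \cite{APZ} in general. Identity \eqref{dual} reduces this to the classical obstruction, a bounded harmonic function.

\begin{theorem}\label{thm.neg}
Let $n\ge2$, and let $u_0\in L^1(\Hn)$ be nonnegative with mass $M>0$. Suppose that $u_0$ vanishes on one side of a totally geodesic hyperplane through $o$. Then $\inf_{t>0}\|u(\cdot,t)-MP_t\|_1>0$.
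\end{theorem}

\begin{proof}
Let $z$ be the signed distance to the hyperplane, with $u_0=0$ where $z<0$. The metric is $dz^2+(\cosh z)^2g$, where $g$ is the metric of the hyperplane. On functions of $z$ the Laplacian is thus $(\cosh z)^{-m}\partial_z\big((\cosh z)^m\partial_z\big)$. Hence
$$
h=\int_0^z(\cosh\zeta)^{-m}\,d\zeta
$$
is bounded and harmonic, and $h(o)=0$. Lemma \ref{lem.mp}, applied to $\pm(S_th-h)$, gives $S_th=h$. Identity \eqref{dual} holds for any integrable $u_0$ and bounded $\varphi$. With $\varphi=h$ it yields
$$
\|h\|_\infty\,\|u(\cdot,t)-MP_t\|_1\ge\int u_0\,h\,d\mu>0 ,
$$
and the last integral does not depend on $t$.
\end{proof}

\section{Comments and problems}

\noindent$\bullet$ Section \ref{sec.L1} uses the geometry only through \eqref{a}, an upper bound for $\Delta s$, and the preservation of radial symmetry. So \eqref{rate} holds, with the same constant, on every noncompact model manifold for which $a=\Delta r$ is nonincreasing and has a positive limit. It also holds on the rank one symmetric spaces of noncompact type, where $a=m_1\coth r+2m_2\coth2r$ with $m_1>0$ and $m_2\ge0$. In the proofs one replaces $m$ by $\inf a$ and $n$ by $\sup\Delta s$.

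\medskip

\noindent$\bullet$ Interpolation between \eqref{main.1} and \eqref{main.inf} gives the $L^p$ estimates of \cite{Vaz}. The sharper asymptotics of \cite{NRS,Pap}, normalized by $\|P_t\|_p$, involve quantities other than the mass when $p>1$. We do not obtain them here.

\medskip

\noindent$\bullet$ For nonradial data the $L^1$ profile is $P_t$ times a function of the direction \cite{Pap,CGM}. It would be interesting to derive this result, too, from the maximum principle alone.

\begin{thebibliography}{99}

\bibitem{APZ} J.-Ph. Anker, E. Papageorgiou, H.-W. Zhang, \emph{Asymptotic behavior of solutions to the heat equation on noncompact symmetric spaces}, J. Funct. Anal. \textbf{284} (2023), 109828.

\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{CGM} J. A. Ca\~nizo, A. G\'arriz, D. A. Mar\'{\i}n, \emph{Sharp asymptotic behaviour of symmetric and non-symmetric solutions of the Heat Equation in the Hyperbolic Space}, arXiv:2604.13669.

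\bibitem{CY} J. Cheeger, S.-T. Yau, \emph{A lower bound for the heat kernel}, Comm. Pure Appl. Math. \textbf{34} (1981), 465--480.

\bibitem{Cra} M. Cranston, \emph{Gradient estimates on manifolds using coupling}, J. Funct. Anal. \textbf{99} (1991), 110--124.

\bibitem{DM} E. B. Davies, N. Mandouvalos, \emph{Heat kernel bounds on hyperbolic space and Kleinian groups}, Proc. London Math. Soc. (3) \textbf{57} (1988), 182--208.

\bibitem{Gri} A. Grigor'yan, \emph{Heat Kernel and Analysis on Manifolds}, Amer. Math. Soc. and International Press, 2009.

\bibitem{GPZ} A. Grigor'yan, E. Papageorgiou, H.-W. Zhang, \emph{Asymptotic behavior of the heat semigroup on certain Riemannian manifolds}, arXiv:2205.06105.

\bibitem{Ken} W. S. Kendall, \emph{Nonnegative Ricci curvature and the Brownian coupling property}, Stochastics \textbf{19} (1986), 111--129.

\bibitem{KS} K. Kuwada, K.-T. Sturm, \emph{Monotonicity of time-dependent transportation costs and coupling by reflection}, arXiv:1204.3232.

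\bibitem{NRS} M. Naik, S. K. Ray, J. Sarkar, \emph{$L^p$-asymptotic behaviour of solutions of the heat equation on Riemannian symmetric spaces of noncompact type}, arXiv:2404.09985.

\bibitem{Pap} E. Papageorgiou, \emph{$L^p$ asymptotics for the heat equation on symmetric spaces for non-symmetric solutions}, arXiv:2411.02940.

\bibitem{VazGN} J. L. V\'azquez, \emph{Asymptotic behaviour methods for the Heat Equation. Convergence to the Gaussian}, arXiv:1706.10034.

\bibitem{Vaz} J. L. V\'azquez, \emph{Asymptotic behaviour for the Heat Equation in Hyperbolic Space}, arXiv:1811.09034.

\end{thebibliography}

\end{document}
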